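\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\eqdef}{\stackrel{\rm def}{=}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\epsilon}

\title{Signed mahonians on parabolic quotients via the long cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Caselli's formulas for the signed major index on
parabolic quotients of the symmetric group, including their refinement by the
last entry. The only combinatorial fact used is the effect of adding $1$
modulo $n$ to all the entries of a permutation. The Gessel--Simion formula and
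its extension by Eu, Fu, Hsu, Liao and Sun are proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_n$ be the symmetric group and let $\mathscr S_{n,k}$ be the set of
permutations in which the $k$ largest letters appear in increasing order. This
set is a parabolic quotient of $S_n$, and results of Stanley \cite{St} and
Foata--Sch\"utzenberger \cite{FS} show that the inversion number and the major
index both have distribution $[k+1]_q[k+2]_q\cdots[n]_q$ on it. On the whole
group a product formula survives when permutations are counted with their
sign. Writing $\eps=-1$, Gessel and Simion (see \cite{Wa}) found that
\[
\sum_{\si\in S_n}\eps^{\inv(\si)}q^{\maj(\si)}
=[1]_q[2]_{-q}\cdots[n]_{\eps^{n-1}q},
\]
and Adin, Gessel and Roichman \cite{AGR} refined this identity according to
the last entry of $\si$.

Caselli extended both results to $\mathscr S_{n,k}$. His main theorem
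\cite[Theorem 3.3]{Ca} is an explicit formula for the polynomial
\[
s_{n,k}(q,z)\eqdef\sum_{\si\in\mathscr S_{n,k}}
\eps^{\inv(\si)}q^{\maj(\si)}z^{\min(\si(n)-1,\,n-k)},
\]
which for $z=1$ becomes
\begin{equation}\label{product}
s_{n,k}(q,1)=[k+1]_{\eps^{k+n+nk}q}[k+2]_{\eps^{k+1}q}[k+3]_{\eps^{k+2}q}
\cdots[n]_{\eps^{n-1}q}.
\end{equation}
The proof checks the formula against a recursion in which $z$ is replaced by
$1$ and by $-z$. The computation splits according to three parities, and
Caselli asked for a simpler argument.

Eu, Fu, Hsu, Liao and Sun \cite{EFHLS} later treated the case $z=1$
combinatorially, and allowed any block of $k$ consecutive letters in place of
the $k$ largest. Their method, as presented in \cite[\S\S 3--4]{EFL}, has
three ingredients. An involution cancels the permutations in which two given
consecutive letters are not adjacent. A signed extension of the insertion
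lemma of Han and Haglund--Loehr--Remmel, based on a labelling of the spaces of
a word, counts the remaining ones. Finally, a bijection defined by cases moves
the block by one step.

The purpose of this note is to prove Caselli's theorem, with the variable $z$,
from a single observation (Lemma \ref{rot}): the monomial
\[
\eps^{\inv(\si)}q^{\maj(\si)}\,(\eps^{n-1}q)^{\si(n)}
\]
does not change if $1$ is added modulo $n$ to every entry of $\si$. Following
\cite{EFHLS}, we consider all positions of the block together. The observation
links them in a closed cycle of three-term relations, and solving these takes
four one-line identities (Section \ref{blocks}). The same observation then
gives each coefficient of $s_{n,k}(q,z)$ directly (Section \ref{last}). There
is no involution and no insertion lemma, and no earlier enumeration, signed or
unsigned, is assumed.

The effect of this rotation on the major index is classical. It goes back to
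Klyachko \cite{Kl} (see \cite[Lemma 2.1]{BMS}), and rotating the letters of a
word according to its last letter is a basic step in Han's bijection
\cite{Ha}. The formulas proved below are those of \cite{Ca} and \cite{EFHLS},
up to rewriting. Our contribution is to show that the rotation alone suffices
to prove them.

\section{Notation and preliminaries}

For $m\geq0$ we let $[m]_q\eqdef(1-q^m)/(1-q)$ and
\[
P_m\eqdef[1]_q[2]_{-q}\cdots[m]_{\eps^{m-1}q},
\]
so that $[0]_q=0$ and $P_0=P_1=1$. Whenever $n\geq 1$ is given we write
\[
x\eqdef\eps^{n-1}q .
\]
Thus $x^2=q^2$ and
\begin{equation}\label{P}
(1-x^n)P_{n-1}=(1-x)P_n.
\end{equation}
If $k$ is even we also write $u\eqdef[k]_x$ and $v\eqdef[k]_{-x}$, and we have
\begin{equation}\label{uv}
(1-x)u=(1+x)v=1-q^k.
\end{equation}

We view $\si\in S_n$ as the word $\si(1)\cdots\si(n)$. The number of pairs
$i<j$ with $\si(i)>\si(j)$ is denoted by $\inv(\si)$. A \emph{descent} of
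$\si$ is an index $i<n$ with $\si(i)>\si(i+1)$, and $\maj(\si)$ is the sum of
the descents. The \emph{weight} of $\si$ is
\[
w(\si)\eqdef\eps^{\inv(\si)}q^{\maj(\si)}.
\]
The empty permutation has weight $1$. If $\si(n)=n$, deleting the last entry
does not change the weight.

Let $c\in S_n$ be the long cycle $1\mapsto2\mapsto\cdots\mapsto n\mapsto1$, so
that $c\si$ is obtained by adding $1$ modulo $n$ to each entry of $\si$.

\begin{lem}\label{rot}
The monomial $w(\si)x^{\si(n)}$ is unchanged when $\si\in S_n$ is replaced by
$c\si$, and hence when it is replaced by any $c^j\si$.
\end{lem}
\begin{proof}
Let $p$ be the position of $n$ in $\si$. In passing to $c\si$ the entry in
position $p$ turns from the largest into the smallest, and the other entries
keep their relative order. So the descent $p$ is lost if $p<n$, the descent
$p-1$ is gained if $p>1$, and no other descent changes. The difference
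$d=\maj(c\si)-\maj(\si)$ is therefore $-1$ if $p<n$, and $n-1$ if $p=n$. In
both cases the last entry of $c\si$ is $\si(n)-d$. Since $c$ has sign
$\eps^{n-1}=\eps^{(n-1)d}$, we also have $w(c\si)=x^dw(\si)$.
\end{proof}

\section{Signed mahonians in parabolic quotients with one block}\label{blocks}

For $0\leq k\leq n$ and $0\leq a\leq n-k$ let $\mathscr S^a_{n,k}$ be the set
of $\si\in S_n$ in which the letters $a+1,\ldots,a+k$ appear in increasing
order, and let
\[
f^a_{n,k}\eqdef\sum_{\si\in\mathscr S^a_{n,k}}w(\si).
\]
In particular $\mathscr S_{n,k}=\mathscr S^{n-k}_{n,k}$. One rotation moves
the block up by one step, and once the block is at the top, $k$ rotations
bring it back to the bottom. This gives the following relations.

\begin{prop}\label{recur}
If $1\leq k\leq n$ then
\begin{align}
f^a_{n,k}-x\,f^{a+1}_{n,k}&=(1-x^n)\,f^a_{n-1,k}
\qquad(0\leq a<n-k),\label{R1}\\
f^{n-k}_{n,k}-x^kf^{0}_{n,k}&=(1-x^n)\,f^{n-k}_{n-1,k-1}.\label{R2}
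\end{align}
\end{prop}
\begin{proof}
Let $(j,b)=(1,a+1)$ if $a<n-k$, and $(j,b)=(k,0)$ if $a=n-k$. Then $c^j$ sends
$a+1,\ldots,a+k$ to $b+1,\ldots,b+k$ respectively, so $\si\mapsto c^j\si$ is a
bijection from $\mathscr S^a_{n,k}$ to $\mathscr S^b_{n,k}$.

Let $\si\in\mathscr S^a_{n,k}$. If $\si(n)\neq n$ then $\si(n)\leq n-j$; when
$a=n-k$ this is because $n-k+1,\ldots,n-1$ all precede $n$. The last entry of
$c^j\si$ is then $\si(n)+j$, and Lemma \ref{rot} gives $x^jw(c^j\si)=w(\si)$.
If $\si(n)=n$, the last entry of $c^j\si$ is $j$, and the lemma gives
$x^jw(c^j\si)=x^nw(\si)$. Hence
\[
f^a_{n,k}-x^jf^b_{n,k}
=(1-x^n)\sum_{\si\in\mathscr S^a_{n,k},\ \si(n)=n}w(\si).
\]
Deleting the last entry shows that the sum on the right is $f^a_{n-1,k}$ if
$a<n-k$, and $f^{n-k}_{n-1,k-1}$ if $a=n-k$.
\end{proof}

These relations determine all the polynomials $f^a_{n,k}$. The resulting
values are due to Caselli for $a=n-k$, and to Eu, Fu, Hsu, Liao and Sun
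\cite{EFHLS} in general (see also the case $r=1$ of \cite[Theorem 2.5]{EFL}).

\begin{thm}\label{block}
For $0\leq k\leq n$ and $0\leq a\leq n-k$ we have
\[
f^a_{n,k}=\begin{cases}
P_n/P_k,&\textrm{if $k$ is odd;}\\[2pt]
\big(1+\eps^aq[k]_{\eps^nq}\big)P_n/P_{k+1},&\textrm{if $k$ is even.}
\end{cases}
\]
\end{thm}
\begin{proof}
Call the right-hand side $g^a_{n,k}$. We first check that \eqref{R1} and
\eqref{R2} hold with $g$ in place of $f$, using \eqref{P} to rewrite their
right-hand sides.

If $k$ is odd, after division by $P_n/P_k$ they become the evident identities
\[
1-x=1-x,\qquad 1-x^k=(1-x)\big(1+x[k-1]_x\big).
\]
If $k$ is even, after division by $P_n/P_{k+1}$ they become
\begin{align*}
(1+\eps^aqv)-x(1-\eps^aqv)&=(1-x)(1+\eps^aqu),\\
(1-xv)-q^k(1+qv)&=(1-x)\,\frac{1-q^k}{1+q}\cdot\frac{1-q^{k+1}}{1-q}.
\end{align*}
The first of these is $(1+x)v=(1-x)u$, which is part of \eqref{uv}. In the
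second, both sides equal $(1-q^{k+1})v$, because $1-q^k=(1+x)v$ and
$1-q^2=1-x^2$.

Now we prove $f=g$ by induction on $n$, the case $n=0$ being trivial. For
$n\geq1$ the statements for $k=0$ and $k=1$ both say that $S_n$ has total
weight $P_n$, so we may assume $k\geq1$. Put $d_a=f^a_{n,k}-g^a_{n,k}$.
Subtracting the relations for $g$ from those for $f$ and using the induction
hypothesis, we get
\[
d_0=xd_1=x^2d_2=\cdots=x^{n-k}d_{n-k}=x^nd_0 .
\]
Since $x^n\neq1$, every $d_a$ is zero.
\end{proof}

\begin{cor}\label{corproduct}
Equation \eqref{product} holds for all $0\leq k<n$.
\end{cor}
\begin{proof}
For $a=n-k$, Theorem \ref{block} gives $[k+1]_{-q}P_n/P_{k+1}$ if $k$ is odd,
and $[k+1]_{\eps^nq}P_n/P_{k+1}$ if $k$ is even.
\end{proof}

The case $k=1$ is the Gessel--Simion formula. Theorem \ref{block} also shows
that $f^0_{n,k}=f^{n-k}_{n,k}$ whenever $k$ is odd or $n$ is even, as
conjectured in \cite[Problem 5.8]{Ca} and proved in \cite{EFHLS}.

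\section{Signed mahonians with a prescribed last entry}\label{last}

We now prove Caselli's theorem, stating it first as an expansion in powers of
$z$. Recall that $x=\eps^{n-1}q$.

\begin{thm}\label{main}
Let $0\leq k<n$. If $k$ is odd then
\[
s_{n,k}(q,z)=\frac{P_{n-1}}{P_k}
\Big(\sum_{i=0}^{n-k-1}x^{n-i-1}z^i+[k]_x\,z^{n-k}\Big).
\]
If $k$ is even then
\[
s_{n,k}(q,z)=\frac{P_{n-1}}{P_{k+1}}
\Big(\sum_{i=0}^{n-k-1}x^{n-i-1}\big(1+\eps^ix[k]_x\big)z^i
+[k]_{-q}[k+1]_q\,z^{n-k}\Big).
\]
\end{thm}
\begin{proof}
Let $0\leq i<n-k$ and $a=n-k-i-1$. The permutation $c^{i+1}$ sends $n$ to
$i+1$, and sends $a+1,\ldots,a+k$ to $n-k+1,\ldots,n$. So
$\tau\mapsto c^{i+1}\tau$ is a bijection
\[
\{\tau\in\mathscr S^a_{n,k}:\tau(n)=n\}\longrightarrow
\{\si\in\mathscr S_{n,k}:\si(n)=i+1\},
\]
and by Lemma \ref{rot} it multiplies weights by $x^{n-i-1}$. The coefficient
of $z^i$ in $s_{n,k}(q,z)$ is therefore $x^{n-i-1}f^{a}_{n-1,k}$. The
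coefficient of $z^{n-k}$ is $0$ if $k=0$. Otherwise it comes from the
permutations ending in $n$, and equals $f^{n-k}_{n-1,k-1}$. Now insert the
values given by Theorem \ref{block}, noting that $\eps^aq=\eps^ix$ when $k$ is
even.
\end{proof}

For odd $k$ this is exactly the formula of \cite[Theorem 3.3]{Ca}, since
$P_{n-1}/P_k=[k+1]_{-q}[k+2]_q\cdots[n-1]_{\eps^nq}$. For even $k$ the
polynomial is written there as its value at $z=1$ plus a multiple of $z-1$,
and we recover that form as well.

\begin{cor}\label{original}
If $k<n-1$ is even then
\begin{align*}
s_{n,k}(q,z)={}&[k+2]_{-q}\cdots[n-1]_{\eps^nq}
\bigg([k+1]_{\eps^nq}[n]_{\eps^{n-1}q}\\
&\quad+(z-1)\sum_{i=0}^{n-k-1}[k+1]_{\eps^nq}[n-i-1]_{\eps^{n+1}q}\,z^i\\
&\quad+(z-1)\sum_{\substack{i=0\\ i\textup{ even}}}^{n-k-1}
q^{n-i-1}\big([k]_{-q}-[k]_q\big)z^i\bigg).
\end{align*}
\end{cor}
\begin{proof}
The product in front is $P_{n-1}/P_{k+1}$. We have $[k+1]_{\eps^nq}=1-xv$. For
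even $i$ we also have $q^{n-i-1}([k]_{-q}-[k]_q)=x^{n-i-1}(v-u)$: this is
clear if $x=q$, and if $x=-q$ then $n$ is even and both factors change sign.
So the expression in large parentheses is
$B(z)=b_{-1}+(z-1)\sum_{i=0}^{n-k-1}b_iz^i$, where
\[
b_i=(1-xv)[n-i-1]_x+
\begin{cases}x^{n-i-1}(v-u),&\textrm{if $i$ is even;}\\
0,&\textrm{if $i$ is odd.}\end{cases}
\]
For $0\leq i<n-k$ the coefficient of $z^i$ in $B(z)$ is $b_{i-1}-b_i$, and by
\eqref{uv}
\[
\frac{b_{i-1}-b_i}{x^{n-i-1}}=
\begin{cases}1-xv-(v-u)=1+xu,&\textrm{if $i$ is even;}\\
1-xv+x(v-u)=1-xu,&\textrm{if $i$ is odd.}\end{cases}
\]
By Theorem \ref{main}, the two sides of the statement can thus differ only in
the coefficient of $z^{n-k}$. They agree at $z=1$ by Corollary
\ref{corproduct}, so they are equal.
\end{proof}

We end with a question about the other parabolic quotients of $S_n$.

\begin{prob}
Cut $1,\ldots,n$ into consecutive blocks of positive sizes
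$\alpha_1,\ldots,\alpha_m$, and let $f_\alpha$ be the total weight of the
permutations in which every block appears in increasing order. The proof of
Proposition \ref{recur}, with $j=\alpha_m$, gives
\[
f_{(\alpha_1,\ldots,\alpha_m)}
-x^{\alpha_m}f_{(\alpha_m,\alpha_1,\ldots,\alpha_{m-1})}
=(1-x^n)f_{(\alpha_1,\ldots,\alpha_{m-1},\alpha_m-1)},
\]
where a part equal to $0$ is omitted. For which $\alpha$ is $f_\alpha$ a
quotient of products of factors $[i]_{\pm q}$?
\end{prob}

\end{document}
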